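\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\title{Complete bipartite graphs are the easiest regular graphs\\ to colour from random lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Give every vertex of a $d$-regular graph $G$ a uniformly random
list of $k\geq 3$ colours out of $s$, where $k$ is fixed and $s$ is
large. Let $\alpha_k$ be the satisfiability threshold of random
$k$-SAT. We prove that if $s\leq(1-\epsilon)2d/\alpha_k$, then almost
surely $G$ has no proper colouring from these lists, and in fact a
linear number of vertices must stay uncoloured. Nothing is assumed
about the order or the structure of $G$. The constant is best
possible for every $k$, since $K_{d,d}$ attains it. We also prove
that it is attained only by graphs which are close to disjoint
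unions of complete bipartite graphs.
\end{abstract}

\section{Introduction}

A {\em colour scheme} $L$ for a graph $G$ gives each vertex $v$ a
list $L(v)$ of colours. The graph is {\em $L$-colourable} if one can
pick a colour from every list so that adjacent vertices get distinct
colours. The {\em choice number} of $G$, which goes back to Vizing
\cite{Viz} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}, is the
least $k$ for which this is possible whenever all lists have size
$k$.

Let $L(k,s)$ be the random scheme whose lists are independent
uniform $k$-subsets of $[s]=\{1,\ldots,s\}$. Krivelevich and Nachmias
\cite{KN1,KN2} asked how many colours $s$ are needed to make a given
graph $L(k,s)$-colourable almost surely. For the complete bipartite
graph $K_{d,d}$ they proved that there is a sharp threshold, located
at $s=2d$ for $k=2$ and at
$$s=\left(1+O(k2^{-k})\right)\frac{d}{2^{k-1}\ln 2}$$
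for large $k$. Sufficient conditions for complete graphs, and for
graphs of given maximum degree, were found by Casselgren and
H\"aggkvist \cite{CH} and by Casselgren \cite{Cas}.

As observed in \cite{KN2}, colouring $K_{d,d}$ amounts to satisfying
a random $k$-SAT formula with $s$ variables, $d$ all-positive clauses
and $d$ all-negative clauses. Thanks to recent work this problem is
now understood. Ordinary random $k$-SAT has a limiting threshold
density $\alpha_k$. Ding, Sly and Sun \cite{DSS} determined it for
large $k$, Carenini \cite{Car} proved that it exists for all
$k\geq3$, and Achlioptas and Vorobyev \cite{AV} determined it for all
$k\geq 3$. We have $\alpha_3=4.26678\ldots$ and
$\alpha_k=2^k\ln2-O(1)$. By \cite{Pol}, the threshold does not change
when the literals of each clause are required to have a common sign.
Hence the threshold for $K_{d,d}$ is $s=2d/\alpha_k$.

In this paper we ask whether any other $d$-regular graph can do with
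fewer colours. The analogous question for worst-case lists is
classical. Alon \cite{Alon} showed, using random lists, that large
degrees force a large choice number. Saxton and Thomason \cite{ST}
improved his bound to $(1+o(1))\log_2d$, which is the value for
$K_{d,d}$. These results identify $K_{d,d}$ as extremal on a
logarithmic scale. We show that for random lists it is extremal with
the exact constant, for every list size $k\geq3$.

Denote by $u(G,L)$ the least number of vertices whose deletion makes
$G$ $L$-colourable. Our main result is the following.

\begin{theo}\label{main}
For every $k\geq3$ and $\epsilon>0$ there are $s_0$ and $\delta>0$
such that if $G$ is a $d$-regular graph on $n$ vertices and
$$s_0\leq s\leq(1-\epsilon)\frac{2d}{\alpha_k},$$
then
\begin{equation}\label{fail}
\Pr[\,u(G,L(k,s))\geq\delta n\,]\geq1-e^{-\delta n}.
\end{equation}
\end{theo}

For instance, with lists of size three every $d$-regular graph needs
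at least $(0.4687\ldots-o(1))d$ colours. The number of vertices may
be arbitrarily large in terms of $d$. Some lower bound on $s$ is
necessary, because for $s\leq2k-2$ every bipartite graph is colourable
from all $k$-lists.

We can also describe the extremal graphs. Call a $d$-regular graph on
$n$ vertices {\em $\beta$-far} if more than $\beta dn$ edges have to
be added or deleted to turn it into a disjoint union of complete
bipartite graphs and isolated vertices.

\begin{theo}\label{stab}
For every $k\geq3$ and $\beta>0$ there are $s_0$ and
$\epsilon,\delta>0$ such that (\ref{fail}) holds for every
$\beta$-far $d$-regular graph $G$ on $n$ vertices whenever
$$s_0\leq s\leq(1+\epsilon)\frac{2d}{\alpha_k}.$$
\end{theo}

Theorem \ref{main} extends to nearly regular graphs (Corollary
\ref{general}). We do not know whether it holds for all graphs of
minimum degree $d$.

Apart from standard probabilistic tools, the proofs use two external
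results, quoted below as Theorems \ref{AVT} and \ref{SSSZT}. The
result of \cite{Pol} is needed only to see that the constant in
Theorem \ref{main} cannot be improved. Throughout, $k\geq3$ is fixed,
and $o(\cdot)$ refers to the limit $\min(n,s)\to\infty$, uniformly
over all graphs.

\section{The general setting}

We begin with the description of $\alpha_k$ that we need. An {\em
intensity} is a non-zero finite measure $\omega$ on $(0,1)$ with
$\int-\ln(1-p)\,d\omega(p)<\infty$. Write
$\omega_j=\int p^j\,d\omega(p)$. Let $A$ be the product of $1-p$ over
the points $p$ of a Poisson process with intensity $\omega$, and let
$A'$ be an independent copy of $A$. Put
$$C(\omega)=(k-1)\sum_{j\geq1}\frac1j\left(\frac{\omega_j}{k}\right)^{\frac{k}{k-1}},
\qquad
S(\omega)=-E\ln\left(1-(1-A)(1-A')\right).$$
Both numbers are finite and positive. In this notation, Theorem 1.1
of \cite{AV} gives the following.

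\begin{theo}[Achlioptas, Vorobyev]\label{AVT}
For every $k\geq3$,
$$\alpha_k=2^k\min_\omega\left(\frac{C(\omega)}{S(\omega)}\right)^{k-1},$$
where the minimum is over all intensities and is attained.
\end{theo}

For $K_{d,d}$ each colour only has to choose a side, so it behaves
like a Boolean variable. In a general graph each colour chooses an
independent set, and no such translation is available. Instead we
shall replace the lists, which tie $k$ colours together, by objects
that involve one colour each.

\medskip
\noindent{\bf Definition}: Let $G=(V,E(G))$ be a graph. A {\em
request} is a triple $(v,c,p)\in V\times[s]\times(0,1)$; we call $v$
its {\em location} and $c$ its {\em colour}. Given an intensity
$\mu$, draw requests by taking, independently for every pair $(v,c)$,
a Poisson process of values $p$ with intensity $\mu/s$. The {\em
conflict graph} $H=H(G,s,\mu)$ has these requests as vertices. Two of
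them are adjacent if they have the same colour and their locations
are adjacent in $G$. Given $H$, make each request $(v,c,p)$ {\em
active} independently with probability $p$, and denote by $P(H)$ the
probability that the active requests form an independent set of $H$.

\medskip
\noindent{\bf Definition}: A {\em defective path} in $G$ is a
sequence $v_0,v_1,v_2,v_3$ of distinct vertices, with consecutive
ones adjacent, such that the subgraph induced by these vertices is
not a $4$-cycle. If $G$ has $n$ vertices and maximum degree $\Delta$,
we write the number of defective paths as $\eta(G)n\Delta^3$.

\medskip
Theorems \ref{main} and \ref{stab} rest on three statements. The
first is a criterion for non-colourability which applies to every
graph.

\begin{theo}\label{th1}
For every intensity $\mu$ and every $\kappa>0$ there are $s_0$ and
$\delta>0$ with the following property. If $n,s\geq s_0$ and $G$ is a
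graph on $n$ vertices with
$$-E\ln P(H(G,s,\mu))\geq(C(\mu)+\kappa)n,$$
then (\ref{fail}) holds.
\end{theo}

\begin{theo}\label{th2}
For every intensity $\omega$ there is $b>0$ with the following
property. Let $G$ have $n$ vertices, average degree $d$ and maximum
degree $\Delta$. If $\alpha>0$ and $s\leq2\Delta/\alpha$, then
$$-E\ln P(H(G,s,2\omega/\alpha))\geq
\frac{S(\omega)}{\alpha}\left(\frac d\Delta+b\,\eta(G)\right)n.$$
\end{theo}

\begin{theo}\label{th3}
If a $d$-regular graph $G$ is $\beta$-far, then
$\beta\leq39\left(\sqrt{\eta(G)}+3/d\right)$.
\end{theo}

Let $\omega$ attain the minimum in Theorem \ref{AVT}. Then
$$C(2\omega/\alpha)=\left(\frac2\alpha\right)^{\frac k{k-1}}C(\omega)
=\frac{S(\omega)}{\alpha}\left(\frac{\alpha_k}{\alpha}\right)^{\frac1{k-1}}.$$
Also, $s\leq2\Delta/\alpha$ implies $n>\alpha s/2$, so $n$ is large
when $s$ is. Theorems \ref{th1} and \ref{th2} therefore give:

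\begin{coro}\label{general}
There is $b=b(k)>0$ such that for all $\alpha,\kappa>0$ there are
$s_0$ and $\delta>0$ with the following property. If $G$ has $n$
vertices, average degree $d$ and maximum degree $\Delta$, and
$$s_0\leq s\leq\frac{2\Delta}{\alpha},\qquad
\frac d\Delta+b\,\eta(G)\geq\left(\frac{\alpha_k}{\alpha}\right)^{\frac1{k-1}}+\kappa,$$
then (\ref{fail}) holds.
\end{coro}

Theorem \ref{main} is the case $d=\Delta$,
$\alpha=\alpha_k/(1-\epsilon)$. For Theorem \ref{stab}, choose
$\epsilon>0$ with $(1+\epsilon)^{1/(k-1)}<1+b(\beta/78)^2$ and put
$\alpha=\alpha_k/(1+\epsilon)$. If $s_0$ is large then so is $d$, and
Theorem \ref{th3} gives $\eta(G)\geq(\beta/78)^2$. So the corollary
applies again.

We prove Theorem \ref{th1} in Section 3, Theorem \ref{th2} in Section
4 and Theorem \ref{th3} in Section 5.

\section{From lists to requests}

We use the interpolation method of Guerra \cite{Gue}, which Franz and
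Leone \cite{FL} and Panchenko and Talagrand \cite{PT} developed for
random formulas. The bound we aim at is the analogue of the one-step
bound for $k$-SAT in \cite{AV}.

The plan is to remove the lists gradually while adding requests, and
to compare the effects of these two operations by convexity. For a
random formula both operations are evaluated in the same random
system, because the clauses form a Poisson process. Here each vertex
has a single list, and no other vertex need have the same
neighbourhood. So the list of $v$ is evaluated in a system that lacks
it, while the requests at $v$ are evaluated in a system that may
contain it. Lemma \ref{cov} shows that on average over $v$ this makes
no difference. The reason is that any one colour is seen by few
vertices.

\medskip
\noindent{\bf Proof of Theorem \ref{th1}.} Choose $\theta,m\in(0,1)$
with
\begin{equation}\label{param}
\int\ln\left(1+\frac{\theta p}{1-p}\right)d\mu(p)\leq\frac\kappa4,
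\qquad m\ln(k+1)\leq\frac\kappa4,
\end{equation}
and put $\xi=\theta^{1/m}$. The first choice is possible by dominated
convergence, since the integrand is at most $-\ln(1-p)$.

For $t\in[0,1]$ define a random system from three independent
ingredients: the scheme $L=L(k,s)$; independent indicators $B_v$,
$v\in V$, with $\Pr[B_v=1]=1-t$; and requests drawn as in Section 2,
with $t\mu$ in place of $\mu$. Let $g$ be a set of requests. The {\em
items} of $g$ are the following. For each $v$ with $B_v=1$ there is
an item with location $v$ and list $L(v)$. For each $(v,c,p)\in g$
there is an item with location $v$ and list $\{c\}$.

A {\em partial colouring} leaves some items blank and gives each of
the others a colour from its list, so that items with adjacent
locations never share a colour. Its weight is $\xi^h$, where $h$ is
the number of blank items. Let $Z(g)$ be the total weight of all
partial colourings. Let $\pi(g)$ be the probability that $g$ is the
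set of active requests, and define
$$F=\ln\sum_g\pi(g)Z(g)^m,\qquad f(t)=E[F].$$

We first examine the two endpoints. At $t=0$ there are no requests
and all lists are present, so $Z(\emptyset)\geq\xi^{u(G,L)}$ and
\begin{equation}\label{zero}
f(0)\geq-\ln(1/\theta)\,E[u(G,L)].
\end{equation}
At $t=1$ there are only requests, and $Z(g)=\sum_I\xi^{|g\setminus
I|}$, summed over the sets $I\subseteq g$ that are independent in
$H$. As $m<1$ we have $Z(g)^m\leq\sum_I\theta^{|g\setminus I|}$.
Writing $p_i$ for the activation probability of request $i$, we get
$$e^F\leq\sum_{I\textrm{ independent}}\ \prod_{i\in I}p_i
\prod_{i\notin I}(1-p_i+\theta p_i)
\leq P(H)\prod_i\left(1+\frac{\theta p_i}{1-p_i}\right).$$
By (\ref{param}) and the hypothesis of the theorem,
\begin{equation}\label{one}
f(1)\leq-\left(C(\mu)+\frac{3\kappa}4\right)n.
\end{equation}

Next we compute $f'$. Write $\langle\cdot\rangle$ for the average
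over $g$ with weights proportional to $\pi(g)Z(g)^m$. Given $g$, draw
a partial colouring with probability proportional to its weight. Let
$a_{v,c}=a_{v,c}(g)$ be the probability that no item located at a
neighbour of $v$ gets colour $c$. A new item with location $v$ and
list $\Lambda$ multiplies $Z(g)$ by $\xi+\sum_{c\in\Lambda}a_{v,c}$.
Hence the effects on $F$ of a new list and of a new request at $v$
are described by
\begin{align*}
Y_v&=\binom sk^{-1}\sum_{|\Lambda|=k}
\ln\Big\langle\Big(\xi+\sum_{c\in\Lambda}a_{v,c}\Big)^m\Big\rangle,\\
X_v&=\frac1s\sum_{c=1}^s\int
\ln\left(1-p+p\left\langle(\xi+a_{v,c})^m\right\rangle\right)d\mu(p).
\end{align*}
The arguments of all these logarithms lie in $[\theta,k+1]$. So $F$
has bounded increments, $f$ is continuous on $[0,1]$, and the usual
differentiation formulas for product measures and Poisson processes
(see, e.g., \cite{LP}) give, for $0<t<1$,
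\begin{equation}\label{deriv}
f'(t)=\sum_{v\in V}\left(E[X_v]-E[Y_v\mid B_v=0]\right).
\end{equation}

\begin{lemma}\label{convex}
For every outcome of the system and every vertex $v$,
$$Y_v\leq X_v+C(\mu)+\kappa/4+O(1/s).$$
\end{lemma}
\noindent{\bf Proof.} In the definition of $Y_v$, replace $\Lambda$
by independent uniform colours $c_1,\ldots,c_k$. This changes $Y_v$
by $O(1/s)$. Put $y_c=\max(\xi,a_{v,c})^m\in[\theta,1]$. Then
\begin{equation}\label{max}
\Big(\xi+\sum_{i=1}^ka_{v,c_i}\Big)^m\leq(k+1)^m\max_iy_{c_i},
\qquad(\xi+a_{v,c})^m\geq y_c.
\end{equation}
Let $\langle\cdot\rangle$ also average over an independent uniform
$z\in[0,1]$, and let $U_c(g,z)$ be the indicator of $z>y_c(g)$. Then
$$\langle y_c\rangle=1-\langle U_c\rangle,\qquad
\langle\max_iy_{c_i}\rangle=1-\langle U_{c_1}\cdots U_{c_k}\rangle.$$
For independent samples $(g_1,z_1),\ldots,(g_j,z_j)$ from
$\langle\cdot\rangle$, put
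$$Q_j=\frac1s\sum_{c=1}^s\prod_{l=1}^jU_c(g_l,z_l).$$
The mean of $\langle U_c\rangle^j$ over $c$ is $\langle Q_j\rangle$,
and the mean of $\langle U_{c_1}\cdots U_{c_k}\rangle^j$ over
$c_1,\ldots,c_k$ is $\langle Q_j^k\rangle$. Expanding the logarithms
and using (\ref{param}) and (\ref{max}), we obtain
$$Y_v\leq\frac\kappa4-\sum_{j\geq1}\frac{\langle Q_j^k\rangle}j+O(1/s),
\qquad
X_v\geq-\sum_{j\geq1}\frac{\mu_j\langle Q_j\rangle}j.$$
The lemma follows, because
$\mu_jQ-Q^k\leq(k-1)(\mu_j/k)^{k/(k-1)}$ for all $Q\geq0$.
\hfill$\Box$

\begin{lemma}\label{cov}
Uniformly in $t$, we have $\sum_{v\in V}{\rm Cov}(B_v,X_v)=o(n)$.
\end{lemma}
\noindent{\bf Proof.} Write
$X_v=\frac1s\sum_c\phi(\langle\chi(a_{v,c})\rangle)$, where
$\chi(a)=(\xi+a)^m$ and $\phi(x)=\int\ln(1-p+px)\,d\mu(p)$. The
function $\chi$ maps $[0,1]$ continuously into $[\theta,2]$, and
$\phi$ is continuous on $[\theta/2,3]$. Given $\zeta>0$, we can
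therefore replace $\chi$ and $\phi$ by polynomials, depending only on
$\zeta,\mu,\theta,m$, while changing each $X_v$ by at most $\zeta$.
This changes the sum of the covariances by at most $\zeta n$. Put
$\bar B_v=B_v-(1-t)$. After expanding the polynomials, it suffices to
prove that for all fixed positive integers $r_1,\ldots,r_q$,
uniformly in $c$,
\begin{equation}\label{mono}
E\Big|\sum_{v\in V}\bar B_vM_v\Big|=o(n),\qquad\textrm{where }
M_v=\prod_{l=1}^q\langle a_{v,c}^{r_l}\rangle.
\end{equation}

Let $V_c$ be the set of vertices $v$ such that $c\in L(v)$ or some
request of colour $c$ is located at $v$. This set is independent of
the indicators $B_v$, and $E|V_c|\leq(k+|\mu|)n/s$, where $|\mu|$ is
the total mass of $\mu$.

Sample $g_1,\ldots,g_q$ independently from $\langle\cdot\rangle$, and
then $r_l$ independent partial colourings for each $g_l$. Let
$I\subseteq V_c$ be the set of locations at which colour $c$ is used
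in at least one of these colourings. Then $M_v$ is the probability
that $I$ misses the neighbourhood $N(v)$. The distribution of $I$
does not depend on $v$, so
$$\Big|\sum_v\bar B_vM_v\Big|\leq
\max_{I\subseteq V_c}\Big|\sum_{v:\,N(v)\cap I=\emptyset}\bar B_v\Big|.$$
Condition on $V_c$. By Hoeffding's lemma, each sum $\Sigma$ on the
right satisfies $E[e^{x\Sigma}]\leq e^{x^2n/8}$ for all real $x$.
Hence the expected maximum is at most
$$\min_{x>0}\left(\frac{(|V_c|+1)\ln2}{x}+\frac{xn}8\right)
\leq\sqrt{n(|V_c|+1)}.$$
By Jensen's inequality, the left side of (\ref{mono}) is at most
$n\sqrt{(k+|\mu|)/s+1/n}$, which is $o(n)$. \hfill$\Box$

\medskip
We can now finish the proof. Since $\Pr[B_v=0]=t$,
$$\sum_v\left(E[X_v]-E[X_v\mid B_v=0]\right)=\frac1t\sum_v{\rm Cov}(B_v,X_v).$$
The left side is $O(n)$ for all $t$, and the right side is $o(n)/t$
by Lemma \ref{cov}. So the integral of this quantity over $0<t<1$ is
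$o(n)$. Integrating (\ref{deriv}) and using Lemma \ref{convex} and
(\ref{one}), we find that for $s_0$ large enough,
$$f(0)\leq f(1)+\left(C(\mu)+\frac\kappa4+o(1)\right)n\leq-\frac{\kappa n}4.$$
By (\ref{zero}), $E[u(G,L)]\geq2\delta_1n$ with
$\delta_1=\kappa/(8\ln(1/\theta))$. Changing one list changes
$u(G,L)$ by at most one. The bounded differences inequality
\cite{McD} thus gives
$\Pr[u(G,L)<\delta_1n]\leq e^{-2\delta_1^2n}$, and we may take
$\delta=\min(\delta_1,2\delta_1^2)$. \hfill$\Box$

\section{Independent sets of requests}

Kahn \cite{Kahn} and Zhao \cite{Zhao} proved that disjoint unions of
copies of $K_{d,d}$ have the most independent sets among $d$-regular
graphs of a given order. The conflict graph is irregular even when
$G$ is regular, so we need the extension of their theorem by Sah,
Sawhney, Stoner and Zhao \cite[Theorem 1.5]{SSSZ}.

\begin{theo}[Sah, Sawhney, Stoner, Zhao]\label{SSSZT}
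Let $H$ be a graph without isolated vertices, with degrees $d_i$, and
let $\lambda>0$. Then
$$\sum_{I\textrm{ independent}}\lambda^{|I|}\leq\prod_{ij\in E(H)}
\left((1+\lambda)^{d_i}+(1+\lambda)^{d_j}-1\right)^{1/(d_id_j)},$$
with equality if and only if $H$ is a disjoint union of complete
bipartite graphs.
\end{theo}

We first pass to unequal probabilities. Put $w(p)=-\ln(1-p)$. Let $H$
be any finite graph whose vertices $i$ are active independently with
probabilities $p_i\in(0,1)$, and define $P(H)$ as before. Call
$w_i=w(p_i)$ the {\em weight} of $i$, and let $W_i$ be the total
weight of the neighbours of $i$. For $x,y>0$ set
$$\psi(x,y)=-\frac{\ln\left(1-(1-e^{-x})(1-e^{-y})\right)}{xy},$$
and define
$$\Psi(H)=\sum_{ij\in E(H)}w_iw_j\,\psi(W_i,W_j),\qquad
R(H)=-\ln P(H)-\Psi(H).$$
Note that $R$ is continuous in the weights and additive over
components.

\begin{lemma}\label{weights}
We always have $R(H)\geq0$. If $H$ is connected, has an edge, is not
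complete bipartite, and all its weights are equal, then $R(H)>0$.
\end{lemma}
\noindent{\bf Proof.} Isolated vertices may be ignored. Suppose that
all weights equal $h$, and put $\lambda=e^h-1$. Then $W_i=hd_i$ and
$$P(H)=e^{-h|V(H)|}\sum_{I\textrm{ independent}}\lambda^{|I|},\qquad
|V(H)|=\sum_{ij\in E(H)}\frac{d_i+d_j}{d_id_j}.$$
So Theorem \ref{SSSZT} reads
$$P(H)\leq\prod_{ij\in E(H)}
\left(e^{-W_i}+e^{-W_j}-e^{-W_i-W_j}\right)^{h^2/(W_iW_j)}=e^{-\Psi(H)}.$$
Together with the condition for equality, this proves both claims
for equal weights.

Now suppose that all weights are integer multiples of $h$. Replace
each vertex $i$ by an independent set of $w_i/h$ vertices of weight
$h$, and each edge by a complete bipartite graph. The probability
that some copy of $i$ is active is $p_i$, so $P(H)$ is unchanged.
Clearly $\Psi(H)$ is unchanged too. Hence $R(H)\geq0$ for rational
weights, and by continuity for all weights. \hfill$\Box$

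\medskip
We shall use two properties of $\psi$. First, it is non-increasing in
each variable. Indeed,
$xy\,\psi(x,y)=-\ln(e^{-y}+(1-e^{-y})e^{-x})$ is concave in $x$ and
vanishes at $x=0$. Second,
\begin{equation}\label{kernel}
\psi(x,y)=\sum_{r\geq1}\frac{\psi_r(x)\psi_r(y)}r,\qquad\textrm{where }
\psi_r(x)=\frac{(1-e^{-x})^r}x.
\end{equation}
The second property will show that common neighbours in $G$ can only
increase the expectation of $\Psi$.

\medskip
\noindent{\bf Proof of Theorem \ref{th2}.} Put $D=\alpha s/2$ and
$\rho=D/\Delta\leq1$. The conflict graph $H$ is a disjoint union of
$s$ identically distributed graphs, one for each colour. Consider one
of them. Its requests at each location form a Poisson process with
intensity $\omega/D$. Keep each of its edges independently with
probability $\rho$, and call the resulting graph $H'$. Deleting edges
cannot decrease $P$, so
\begin{equation}\label{split}
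-E\ln P(H)\geq s\left(E[\Psi(H')]+E[R(H')]\right).
\end{equation}
We estimate both terms by the Mecke formula (see \cite{LP}). It
computes the expectation of a sum over tuples of distinct points of a
Poisson process by inserting the tuple into the process and
integrating over the tuple.

We begin with $\Psi$. Fix an edge $uv$ of $G$. Insert requests $i$ at
$u$ and $j$ at $v$, with probabilities $p$ and $q$, and suppose that
the edge $ij$ is kept. Consider the other requests that are adjacent
in $H'$ to both $i$ and $j$, to $i$ only, and to $j$ only. Their
probabilities form three independent Poisson processes, with
intensities
$$x\omega,\qquad\left(\frac{\deg u}\Delta-x\right)\omega,\qquad
\left(\frac{\deg v}\Delta-x\right)\omega,$$
where $x=|N(u)\cap N(v)|\rho^2/D$. Since $\psi$ is non-increasing, we
get a lower bound by raising the last two intensities to
$(1-x)\omega$. Let $T,T_1,T_2$ be the total weights of the three
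processes after this change. They are independent, and $T_1,T_2$ have
the same distribution. The contribution of $uv$ to $E[\Psi(H')]$ is
at least $\rho/D^2$ times
$$\Gamma=\iint w(p)w(q)\,
E\left[\psi\big(w(q)+T+T_1,\ w(p)+T+T_2\big)\right]d\omega(p)\,d\omega(q).$$
Put $h_r(y)=\int w(p)\,E[\psi_r(w(p)+y+T_1)]\,d\omega(p)$.
Conditioning on $T$ and using (\ref{kernel}), we get
$$\Gamma=\sum_{r\geq1}\frac{E[h_r(T)^2]}r\geq\sum_{r\geq1}\frac{E[h_r(T)]^2}r.$$
Now $W=T+T_1$ is the total weight of a Poisson process with intensity
$\omega$, so $e^{-W}$ is distributed as the variable $A$ of Section
2. By the Mecke formula for this process,
$$E[h_r(T)]=E\left[W\psi_r(W){\bf 1}_{\{W>0\}}\right]=E[(1-A)^r].$$
Therefore $\Gamma\geq\sum_rE[(1-A)^r]^2/r=S(\omega)$. Summing over
the $dn/2$ edges of $G$ gives
\begin{equation}\label{mainterm}
s\,E[\Psi(H')]\geq s\cdot\frac{dn}2\cdot\frac\rho{D^2}\,S(\omega)
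=\frac{S(\omega)}\alpha\cdot\frac d\Delta\,n.
\end{equation}

We turn to $R$. Pick a point $p_0\in(0,1)$ in the support of
$\omega$. By Lemma \ref{weights} and continuity, there are an open
interval $J$ containing $p_0$ and a number $b_0>0$ with the following
property. Every connected graph on four vertices which is not
complete bipartite, and whose probabilities lie in $J$, has $R\geq
b_0$. Call a component of $H'$ of this kind {\em useful}. Note that
$\omega(J)>0$.

Fix a defective path $v_0,v_1,v_2,v_3$, and insert a request with
probability in $J$ at each of its vertices. The three edges along the
path are kept with probability $\rho^3$. We claim that, given this,
the four requests induce a graph that is not complete bipartite with
probability at least $1/2$. If $v_0v_3\notin E(G)$, this is certain.
Otherwise, as the path is defective, $v_0v_2$ or $v_1v_3$ is an edge
of $G$. It is then enough that the corresponding edge is kept, and it
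is also enough that the edge corresponding to $v_0v_3$ is deleted.
One of these two events has probability at least $1/2$.

Independently, the number of other requests adjacent in $H'$ to at
least one of the four is Poisson with mean at most
$4\Delta\rho|\omega|/D=4|\omega|$. So it is zero with probability at
least $e^{-4|\omega|}$. Each useful component arises from at most
$24$ ordered quadruples, and $R\geq0$ on every other component. Hence
\begin{equation}\label{extra}
s\,E[R(H')]\geq\frac{sb_0}{24}\,\eta(G)n\Delta^3
\left(\frac{\omega(J)}D\right)^4\frac{\rho^3}2\,e^{-4|\omega|}
=\frac{b_0\,\omega(J)^4e^{-4|\omega|}}{24\alpha}\,\eta(G)n.
\end{equation}
The theorem follows from (\ref{split}), (\ref{mainterm}) and
(\ref{extra}), with
$b=b_0\,\omega(J)^4e^{-4|\omega|}/(24S(\omega))$. \hfill$\Box$

\section{Graphs with few defective paths}

If an edge is the middle edge of few defective paths, then the
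neighbourhoods of its ends span an almost complete bipartite graph
that is almost a component. We select essentially disjoint pieces of
this kind and check that they account for nearly all edges.

\medskip
\noindent{\bf Proof of Theorem \ref{th3}.} Put
$\tau=\sqrt{\eta(G)}+3/d$. We show that changing $39\tau dn$ edges is
enough. We may assume that $\tau\leq1/20$, since otherwise we can
delete all edges.

Call an edge $xy$ {\em good} if at most $\tau d^2$ defective paths
have $(v_1,v_2)=(x,y)$. At most $\eta(G)dn/\tau\leq\tau dn$ edges are
not good. The {\em piece} of a good edge $xy$ is the set $K=K_1\cup
K_2$, where $K_1=N(x)\setminus N(y)$ and $K_2=N(y)\setminus N(x)$.
There are at least $d^2-3d$ paths $v_0,x,y,v_3$, and in each one that
is not defective, $v_0v_3$ is an edge from $K_1$ to $K_2$. So the
number $e(K_1,K_2)$ of such edges is at least $(1-2\tau)d^2$. It
follows that $(2-4\tau)d\leq|K|\leq2d$. Moreover, the number of edges
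that meet $K$ but do not join $K_1$ to $K_2$ is at most
\begin{equation}\label{stray}
d|K|-2e(K_1,K_2)\leq4\tau d^2.
\end{equation}

Let $K^-$ be the set of vertices of $K$ with more than $3d/4$
neighbours in $K$. Let $K^+$ consist of $K$ and all vertices with at
least $d/4$ neighbours in $K$. By (\ref{stray}), each of $K\setminus
K^-$ and $K^+\setminus K$ has at most $16\tau d$ vertices. In
particular $|K^-|\geq(2-20\tau)d\geq d$. Choose a maximal family
$\mathcal K$ of pieces whose sets $K^-$ are pairwise disjoint. Then
$|\mathcal K|\leq n/d$.

We claim that every good edge $xy$ meets $K^+$ for some $K\in\mathcal
K$. Let $M$ be the piece of $xy$. By maximality, $M^-$ shares a vertex
with $K^-$ for some $K\in\mathcal K$. This vertex has more than $d/2$
neighbours in $M\cap K$. As $M\subseteq N(x)\cup N(y)$, one of $x,y$
has more than $d/4$ neighbours in $K$, which proves the claim.

Let $G'$ be the union, over $K\in\mathcal K$, of the complete
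bipartite graphs between $K_1\cap K^-$ and $K_2\cap K^-$. These graphs
are vertex-disjoint, and each contains at most $2\tau d^2$ non-edges
of $G$. An edge of $G$ that meets $K^+$ and is not in $G'$ either
meets $K^+\setminus K^-$ or is counted in (\ref{stray}). So there are
at most $36\tau d^2$ such edges for each $K$. Altogether $G$ and $G'$
differ in at most
$$\tau dn+38\tau d^2|\mathcal K|\leq39\tau dn$$
edges. \hfill$\Box$

\end{document}
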